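# Proof of an Area Law for Irregular Holographic Screens

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bousso–Engelhardt area theorem applies to smooth holographic screens that obey two technical assumptions, which force every leaf to move everywhere to its past or exterior. We prove area laws without these assumptions and without differentiability along the screen. The main tool is a linking angle, which orders two disjoint marginally trapped surfaces even when their light-sheets cross. We first show that the area is strictly monotonic on a class of merely continuous screens. This class includes all piecewise regular screens, with no condition at the corners. We then allow different parts of a leaf to move in opposite directions. Near a regular screen in any spacetime, and for all star-shaped screens in a flat power-law cosmology, the area law holds up to an error that depends only on the initial and final leaf. In the cosmological case, bounded geometry implies exponential growth of the area. Examples show that an error term is needed, and that without a global hypothesis a screen can close up on itself.

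## I. Introduction

A second law selects a direction of evolution. On an event horizon this direction is supplied by the time orientation of the spacetime [1]. A holographic screen, which is a hypersurface foliated by marginally trapped surfaces $\sigma(r)$, can change signature, so its direction has to be derived. Bousso and Engelhardt [2] did this for *regular* screens. They wrote the evolution vector as $h^a=\alpha l^a+\beta k^a$, where $k^a$ is the null normal with vanishing expansion, and showed that $\alpha$ has a fixed sign. The area $A(r)$ of the leaves is then strictly monotonic.

Regularity includes smoothness of the screen and two assumptions about the sets where $\alpha$ is positive or negative. Ref. [2] left open whether its assumptions can be relaxed. The question matters, because an arbitrarily small deformation of the standard cosmological screen can make $\alpha$ change sign and the area decrease (Proposition V.1). One might then expect that repeating such a deformation would run the area down by a large amount.

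We will show that this is impossible, because the screen would have to intersect itself. Our screens are continuous families of pairwise disjoint leaves. We keep the assumptions of [2] on the spacetime and on each individual leaf, and prove three area laws.

1. The area is strictly monotonic if all but countably many leaves are approached from both sides by leaves nested with them (Theorem IV.2). This contains the monotonicity theorem of [2] and extends it to screens with corners.

2. With no assumption on how the leaves move, the screen can be oriented so that
$$\ln\frac{A(r_2)}{A(r_1)}>-\Delta(r_1)-\Delta(r_2)\qquad\text{for all } r_1<r_2 \tag{1.1}$$
(Theorem IV.5). Here $\Delta$ measures the distortion of a single leaf relative to a regular reference screen, and it vanishes on the leaves of that screen. We prove (1.1) near any compact portion of a regular screen. We also prove it, without any smallness assumption, for star-shaped screens in flat power-law cosmologies.

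3. In the cosmological case, every smooth screen of bounded geometry obeys $\ln[A(r_2)/A(r_1)]\ge c\,(r_2-r_1)-C$ with $c>0$ (Theorem IV.7). Thus the area strictly increases across every sufficiently long portion, whatever the sign of $\alpha$.

Some global restriction is needed in the last two results. In spacetimes arbitrarily close to a dust cosmology, we construct an embedded screen $S^2\times S^1$ of constant area. We also construct a screen whose area rises and then falls by large factors between nested leaves (Proposition V.2).

**Relation to previous work** Area laws for screens of fixed signature are due to Hayward [3] and to Ashtekar and Krishnan [4]. Monotonicity across changes of signature was observed in examples [5] and proved in [2]. Sanches and Weinberg [6] refined the theorem to subregions of leaves. Nomura and Remmen [7] extended it to other cross-sections, possibly nonsmooth, of the light-sheets of a regular screen. There are also boundary-anchored [8] and semiclassical [9] versions. These extensions all rest on a fixed sign of $\alpha$. Mars *et al.* [10] obtained monotonicity by other means for particular tubes in de Sitter space. Nonmonotonic areas have been found in simulations of black hole mergers [11]. There the ingoing expansion can also change sign, a possibility we do not treat.

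Our local tool is the comparison of tangent null hypersurfaces, as used by Galloway [12], Ashtekar and Galloway [13], and Wall [14]. From [2] we take the splitting of spacetime by a leaf and the zig-zag comparison of areas. We also use the theorem of [2] for the reference screen. The freedom to deform a screen by changing the null foliation, which enters our first example, is studied in [15]. The new step is to apply the comparison principle to the minimum of a lifted linking angle between two leaves at finite separation.

**Outline** Sec. II gives definitions and states the results we take from [2]. In Sec. III we construct the linking angle and show that the order it defines is conserved. Sec. IV contains the area laws, and Sec. V the examples.

## II. Continuous Holographic Screens

The spacetime $(M,g)$ is smooth, connected and globally hyperbolic, of dimension $D\ge3$. It obeys the null curvature condition (NCC): $R_{ab}k^ak^b\ge0$ for all null $k^a$. We treat future screens; the results for past screens follow by time reversal.

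**Definition II.1.** A *leaf* is a smooth, closed, connected, spacelike surface $\sigma$ of codimension two, with future-directed null normals $k$ and $l$, such that:

- $\theta_k=0$ and $\theta_l<0$;
- $W\equiv R_{ab}k^ak^b+\varsigma_{ab}\varsigma^{ab}>0$, where $\varsigma$ is the shear of $k$;
- $\sigma$ divides a smooth spacelike Cauchy surface $\Sigma$ into two open parts, $\Sigma^+$ on the side of $l$ and $\Sigma^-$ on the side of $k$.

The last two conditions are assumptions (a) and (d) of [2].

**Convention II.2.** We fix a smooth future timelike vector field $\xi$ and normalize $k\cdot\xi=k\cdot l=-1$. Leaves are parametrized by embeddings of a fixed closed manifold. Unless stated otherwise, convergence of leaves means $C^1$ convergence of the embeddings together with uniform convergence of $k$ and $l$. This topology is metrizable.

**Definition II.3.** A *screen* is a family of pairwise disjoint leaves $\sigma(r)$, with $r$ in an interval, that is continuous in the $C^2$ topology. An *orientation* is a choice between $r$ and $-r$.

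A screen is *smooth* if its leaves smoothly foliate a hypersurface. It then has a nowhere vanishing evolution vector $h=\alpha l+\beta k$ with $h(r)=1$. A smooth screen is *regular* if it also satisfies the other two assumptions of [2]:

- (b) the set $\{\alpha=0\}$ is the boundary of both $\{\alpha>0\}$ and $\{\alpha<0\}$;
- (c) every component of $\{\alpha\neq0\}$ contains a complete leaf or is timelike.

**Definition II.4.** Let $V^\pm(\sigma)$ be the union of the inextendible integral curves of $\xi$ through $\Sigma^\pm$. The domains of dependence of $\Sigma^\pm$ are the open sets
$$O^\pm(\sigma)=V^\pm(\sigma)\setminus\big(J^+(\sigma)\cup J^-(\sigma)\big).$$
We set
$$K^+=I^+(O^+),\qquad K^-=I^-(O^-),\qquad N=M\setminus(K^+\cup K^-),\qquad N^\pm=N\cap J^\pm(\sigma).$$

These are the future-and-interior, the past-and-exterior and the light-sheets of [2, Sec. III A], and we use their elementary properties. The sets $K^\pm$ are open and disjoint, with common boundary $N$. They satisfy $I^\pm(\sigma)\subset K^\pm$ and $J^\pm(K^\pm)=K^\pm$. Also $N=N^+\cup N^-$ and $N^+\cap N^-=\sigma$. Every point of $N^\pm$ lies on a null geodesic that leaves $\sigma$ along $\pm k$.

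**Definition II.5.** For disjoint leaves we write $\sigma\prec\sigma'$ if
$$\sigma'\cap K^+(\sigma)=\varnothing\quad\text{and}\quad\sigma\cap K^-(\sigma')=\varnothing .$$
Two leaves are *nested* if $\sigma\prec\sigma'$ or $\sigma'\prec\sigma$.

**Theorem II.6** ([2], Theorems III.4, IV.2 and IV.3). *A regular screen can be oriented so that $\alpha<0$. For $r_1<r_2$ one then has $\overline{K^+(\sigma(r_1))}\subset K^+(\sigma(r_2))$ and $A(r_1)<A(r_2)$.*

In particular, on a regular screen
$$\sigma(r_1)\subset K^+(\sigma(r_2)),\qquad \sigma(r_2)\subset K^-(\sigma(r_1)), \tag{2.1}$$
so any two of its leaves are nested.

## III. Disjoint Leaves Induce a Direction of Evolution

Surfaces of codimension two can ordinarily be moved around each other and exchanged without meeting. In this section we show that marginal trapping obstructs such an exchange.

### A. From Spacetime Splitting to a Linking Angle

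**Lemma III.1.** *The conditions $q\in V^\pm(\sigma)$ and $q\in K^\pm(\sigma)$ are open in the pair $(\sigma,q)$. The conditions $q\in N^\pm(\sigma)$ are closed.*

*Proof.* Project along $\xi$ to a fixed Cauchy surface. The leaf becomes an embedded separating hypersurface, whose two sides are marked by the projections of $k$ and $l$. A small change of the leaf moves this hypersurface by a small isotopy, so $q\in V^\pm(\sigma)$ is an open condition.

The causal relation is closed and leaves are compact, so $q\in J^\pm(\sigma)$ is a closed condition. Hence $q\in O^\pm(\sigma)$ is open. Since the chronological relation is open, so is $q\in K^\pm(\sigma)$. Finally, $N^\pm=J^\pm(\sigma)\setminus(K^+\cup K^-)$. ∎

**Lemma III.2.**

(i) *Let $\sigma_j\to\sigma$, and let a null geodesic orthogonal to $\sigma_j$ run from $p_j\in\sigma_j$ to $q_j$, where $q_j\to q\in\sigma$. Then $p_j\to q$, and the affine length of the geodesic tends to zero.*

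(ii) *For small $\epsilon$ and $|a|,|b|<\epsilon$, the point $\exp_p(-a\,l+b\,k)$, with $p\in\sigma$, lies in $K^-$, $N$ or $K^+$ according as $a>0$, $a=0$ or $a<0$. One can choose $\epsilon$ uniformly on a compact portion of a smooth screen.*

(iii) *$K^+\cap V^-\subset I^+(\sigma)$ and $K^-\cap V^+\subset I^-(\sigma)$.*

*Proof.* (i) Any limit point of $p_j$ is causally related to $q$. Since $\sigma$ is acausal, it equals $q$. Strong causality then confines the geodesics to arbitrarily small neighborhoods of $q$. Their initial tangents are bounded away from zero, so their affine lengths tend to zero.

(ii) The triples $(p,a,b)$ are coordinates near $\sigma$. A point of $\partial J^\pm(\sigma)$ lies on an orthogonal null geodesic, and by (i) this geodesic is short if the point is near $\sigma$. So for small $\epsilon$ these boundaries meet the coordinate neighborhood only where $ab=0$.

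Each open quadrant of the $(a,b)$ plane therefore lies in one of the four sets $I^\pm(\sigma)$, $O^\pm$. The timelike normal geodesics and the surface $\Sigma$ identify which one. The quadrants with $a<0$ lie in $I^+(\sigma)$ and $O^+$, and the null hypersurface between them lies in $I^+(O^+)$. Thus $\{a<0\}\subset K^+$, and likewise $\{a>0\}\subset K^-$. The set $\{a=0\}$ lies in the closure of both, hence in $N$. Since (i) allows the leaf to vary, the choice of $\epsilon$ is uniform.

(iii) The open set $K^+\cap V^-$ misses $O^+$, $O^-$ and $J^-(\sigma)$. It therefore lies in the interior of $J^+(\sigma)$, which is $I^+(\sigma)$. The second inclusion is proved in the same way. ∎

**Definition III.3.** Choose a metric on the space of pairs $(\sigma,q)$ with $q\notin\sigma$. Let $d_\pm$ be the distances to the disjoint closed subsets $\{q\in N^\pm(\sigma)\}$. The *linking angle* $\varphi_\sigma(q)\in\mathbb R/2\pi\mathbb Z$ is
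$$\varphi_\sigma(q)=\pm\frac{\pi d_+}{d_++d_-}\qquad\text{for } q\in K^\mp(\sigma)\cup N(\sigma).$$

The two expressions agree modulo $2\pi$ on $N$, so $\varphi$ is jointly continuous by Lemma III.1. On $N^+$, $K^-$, $N^-$ and $K^+$ it takes values in the four *sectors* $\{0\}$, $(0,\pi)$, $\{\pi\}$ and $(\pi,2\pi)$, respectively.

### B. Conservation of the Order

We begin with a form of the standard barrier argument [12–14].

**Lemma III.4.** *Let $S_1,S_2$ be spacelike surfaces of codimension two, not necessarily compact, with $S_2\cap I^+(S_1)=\varnothing$. Let $\gamma$ be a future null geodesic from $S_1$ to $S_2$. Then $\gamma$ is orthogonal to both, and their expansions along $\gamma'$ at its endpoints satisfy $\theta_1\ge\theta_2$. The inequality is strict if $R_{ab}\gamma'^a\gamma'^b>0$ or the shear is nonzero, for either surface at its endpoint.*

*Proof.* The geodesic is orthogonal to both surfaces and has no focal point of either in its interior. Otherwise it could be deformed into a timelike curve from $S_1$ to $S_2$ [16, Ch. 10].

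Near an interior point $m$ of $\gamma$, the two orthogonal congruences therefore form smooth null hypersurfaces $\mathcal N_1\subset J^+(S_1)$ and $\mathcal N_2\subset J^-(S_2)$. They are tangent at $m$, and $\mathcal N_2$ does not enter the future side of $\mathcal N_1$. Comparing second fundamental forms gives $\theta^{\mathcal N_1}(m)\ge\theta^{\mathcal N_2}(m)$ [2, Lemma IV.1]. The Raychaudhuri equation and the NCC now give
$$\theta_1\ge\theta^{\mathcal N_1}(m)\ge\theta^{\mathcal N_2}(m)\ge\theta_2 .$$
Under the additional hypothesis, the first or the last inequality is strict. ∎

**Definition III.5.** An ordered pair of disjoint leaves $(\sigma,\sigma')$ is *head-on* if a geodesic leaving $\sigma$ along $k$ reaches a point of $\sigma'\cap N^+(\sigma)$ with tangent proportional to the ingoing normal $l'$ of $\sigma'$. A set of leaves is *coherent* if it contains no head-on pair.

**Remark III.6.** Every leaf has a coherent neighborhood. Otherwise Lemma III.2(i) would give geodesics with lengths tending to zero, whose initial directions tend to $k$ and whose final directions tend to $l$. Hence *every screen is locally coherent*. Regular screens are globally coherent, by (2.1).

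**Lemma III.7.** *If $\sigma,\sigma'$ are disjoint and $(\sigma,\sigma')$ is not head-on, then $\varphi_\sigma|_{\sigma'}$ has no local minimum with value $0$ or $\pi$.*

*Proof.* Suppose that $q$ is a local minimum with value $0$. Then $q\in N^+(\sigma)$, and a neighborhood $S$ of $q$ in $\sigma'$ avoids $K^+(\sigma)\supset I^+(\sigma)$. Apply Lemma III.4 to the $k$-geodesic from $\sigma$ to $q$, with $S_1=\sigma$ and $S_2=S$. It arrives along a null normal of $\sigma'$ with strictly negative expansion. That normal must be $l'$, so the pair is head-on, contrary to assumption.

Suppose instead that the value is $\pi$. Then $q\in N^-(\sigma)$, and $S$ avoids $K^-(\sigma)\supset I^-(\sigma)$. Lemma III.4, with $S_1=S$ and $S_2=\sigma$, gives a future null normal of $\sigma'$ with strictly positive expansion. A leaf has no such normal. ∎

**Definition III.8.** Let $(\sigma,\sigma')$ be as in Lemma III.7, and suppose that $\varphi_\sigma|_{\sigma'}$ lifts to a real function $\tilde\varphi$. This is automatic if $\sigma'$ is simply connected. The minimum of $\tilde\varphi$ is defined modulo $2\pi$ and does not lie in $\pi\mathbb Z$. The *order* of the pair is
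$$\operatorname{ord}(\sigma,\sigma')=\operatorname{sign}\,\sin\big(\min_{\sigma'}\tilde\varphi\big)=\pm1 .$$

The existence of a lift is a homotopy invariant, and the minimum varies continuously. So the order is locally constant among pairs that are not head-on.

The order depends only on the sectors. Indeed, if two continuous angle functions lie in the same sector at each point, they differ by less than $\pi$. Their lifts can then be chosen to lie in the same sector of $\mathbb R$ at each point, and the same is true of their minima.

If $\sigma\prec\sigma'$, then $\varphi_\sigma|_{\sigma'}$ takes values in $[0,\pi]$, and $\varphi_{\sigma'}|_\sigma$ takes values in $[\pi,2\pi]$. Both functions lift. Within a coherent set we therefore have
$$\sigma\prec\sigma'\quad\Longrightarrow\quad\operatorname{ord}(\sigma,\sigma')=+1,\qquad\operatorname{ord}(\sigma',\sigma)=-1. \tag{3.1}$$

**Theorem III.9.** *A coherent screen can be oriented so that $\sigma(r_2)\prec\sigma(r_1)$ never holds for $r_1<r_2$.*

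*Proof.* If no two leaves are nested, either orientation will do. Otherwise, orient the screen so that $\sigma(r)\prec\sigma(s)$ for some $r<s$.

The set of parameter pairs $\{r_1<r_2\}$ is connected, and the corresponding leaves are always disjoint. The angle of $\sigma(r_2)$ about $\sigma(r_1)$ lifts at $(r,s)$, so it lifts on the whole set. The order is then constant on this set, and it equals $+1$ by (3.1). But $\sigma(r_2)\prec\sigma(r_1)$ would give $\operatorname{ord}(\sigma(r_1),\sigma(r_2))=-1$. ∎

The next lemma is needed only for Theorem IV.7. It uses the variation of the expansion [17, Lemma 3.1]. For a normal deformation $\alpha l+\beta k$ that preserves $\theta_k=0$,
$$\nabla^2\alpha+Y\cdot\nabla\alpha+Z\alpha=\beta W. \tag{3.2}$$
Here $\nabla$ is the connection of the leaf, and the vector field $Y$ and the function $Z$ are smooth and determined by the leaf.

**Lemma III.10.** *On a smooth coherent screen with simply connected leaves, $\operatorname{ord}(\sigma(r),\sigma(s))$ has one value for all $s>r$ and the opposite value for all $s<r$.*

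*Proof.* The order is constant on each of these two connected sets. It suffices to compare $s=r+\delta$ with $s=r-\delta$ for small $\delta>0$.

Let $\psi$ be a real lift of $\arg(\beta-i\alpha)$ on $\sigma(r)$. Suppose that $\min\psi=n\pi$. At a minimum point, $(-1)^n\alpha$ has a local maximum with value zero, and $(-1)^n\beta>0$. This contradicts (3.2). Hence $\min\psi\notin\pi\mathbb Z$.

In the coordinates of Lemma III.2(ii), $\arg(b+ia)$ has the same sectors as $\varphi$. The leaves $\sigma(r\pm\delta)$ are graphs with $(a,b)=\pm\delta(-\alpha,\beta)+O(\delta^2)$. Their angles converge uniformly to $\psi$ and $\psi+\pi$, so their orders are opposite. ∎

## IV. Area Laws

We first give a finite version of the zig-zag comparison of [2].

**Lemma IV.1.** *Every leaf $\sigma$ has a $C^2$ neighborhood in which each leaf $\sigma'$ disjoint from $\sigma\cup K^+(\sigma)$ satisfies $A[\sigma']>A[\sigma]$.*

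*Proof.* Let $L$ be the null hypersurface consisting of the points $\exp_p(-a\,l)$ with $p\in\sigma$ and $|a|$ small. The outgoing null congruences orthogonal to the cuts $a=c$ of $L$ foliate a neighborhood of $\sigma$. Define $U=c$ on each of them. By Lemma III.2(ii), $\{U<0\}\subset K^+(\sigma)$ near $\sigma$. Thus $U\ge0$ on $\sigma'$.

The $k$-congruence of $\sigma$ crosses $L$ transversally, and the $k'$-congruence of $\sigma'$ is $C^1$ close to it. So each $k'$-geodesic crosses $L$ once, at small affine distance. The crossing points form a cut $\hat\sigma$ of $L$, given by a function $a(p)$.

Let $c$ be the minimum of $a(p)$. At a minimum point, $\hat\sigma$ is tangent to the cut $a=c$. The $k'$-geodesic through this point is therefore a generator of $\{U=c\}$. It meets $\sigma'$, so $c\ge0$.

If $a\equiv0$, then $\sigma$ is a cut of the $k'$-congruence that is disjoint from $\sigma'$. Since $W>0$ on $\sigma'$, such a cut has $\theta_k\ne0$, which is false for $\sigma$. Hence $a\ge0$ and $a\not\equiv0$. As $\theta_l<0$ on $L$ near $\sigma$, we obtain $A[\hat\sigma]>A[\sigma]$.

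By the NCC, the area element along each $k'$-geodesic is largest at $\sigma'$. Thus $A[\sigma']\ge A[\hat\sigma]$. ∎

**Theorem IV.2.** *Suppose that, for all but countably many $r$, the leaf $\sigma(r)$ of a screen is nested with leaves $\sigma(s)$ for values of $s$ arbitrarily close to $r$ on each side. Then $A(r)$ is strictly monotonic.*

The hypothesis does not specify which of two nested leaves is the outer one.

*Proof.* A locally strictly monotonic function on an interval is strictly monotonic. By Remark III.6 we may therefore assume that the screen is coherent, and we orient it by Theorem III.9. By Lemma IV.1, each $r$ outside a countable set $E$ has values $s>r$ arbitrarily close to it with $A(s)>A(r)$.

Suppose that $A(r_1)>A(r_2)$ for some $r_1<r_2$. Choose $c\notin A(E)$ strictly between these two values. Since $A$ is continuous, there is a largest $r\in[r_1,r_2]$ with $A(r)=c$. Then $r\notin E$ and $A<c$ on $(r,r_2]$, a contradiction.

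So $A$ is nondecreasing. It is not constant on any interval, since every interval has interior points outside $E$. ∎

**Corollary IV.3.** *If a screen is regular on each interval complementary to a closed countable set of parameters, then its area is strictly monotonic. In particular, two regular screens that leave a common leaf, both with increasing area, must meet again arbitrarily close to that leaf.*

*Proof.* The first statement follows from (2.1) and Theorem IV.2. If the second failed, short initial portions of the two screens would join into one screen whose area has a strict minimum at the corner. ∎

We now drop the assumption that any leaves are nested.

**Definition IV.4.** Let $H_0=\{\sigma_0(u)\}$ be a regular screen on an open interval, oriented as in Theorem II.6. Its light-sheets are pairwise disjoint. Define the *reference area* on their union by
$$\mathcal A(p)=A[\sigma_0(u)]\qquad\text{for } p\in N(\sigma_0(u)).$$
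The *distortion* of a leaf $\sigma$ contained in this union is
$$\Delta[\sigma]=\max_{p\in\sigma}\left|\ln\frac{\mathcal A(p)}{A[\sigma]}\right|.$$

The domain of $\mathcal A$ is open, and $\mathcal A$ is continuous. Indeed, by Theorem II.6, $N(\sigma_0(u))$ lies in the open set $K^-(\sigma_0(u-\delta))\cap K^+(\sigma_0(u+\delta))$. By Lemma III.1 and connectedness of the parameter interval, each point of this set lies on some $N(\sigma_0(u'))$ with $|u'-u|<\delta$.

It follows that $\Delta$ is continuous and vanishes on the leaves of $H_0$. Since $I^+(N)\subset K^+$, we also have, within the domain of $\mathcal A$,
$$q\in I^+(p)\quad\Longrightarrow\quad\mathcal A(q)<\mathcal A(p). \tag{4.1}$$

An explicit case is the collapsing flat cosmology
$$g=T^{2\kappa}(-dT^2+d\mathbf x^2),\qquad \mathbf x\in\mathbb R^3,\quad\kappa>0, \tag{4.2}$$
where $T>0$ is the conformal time remaining before the crunch. Radiation has $\kappa=1$ and dust has $\kappa=2$. The NCC holds strictly. We take $H_0$ to be the apparent horizon $|\mathbf x|=T/\kappa$. Its light-sheets are the level sets of $w=|\mathbf x|+T$, and
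$$\mathcal A=4\pi\kappa^{2\kappa}\left(\frac{w}{1+\kappa}\right)^{2+2\kappa}.$$
We call a leaf in (4.2) *star-shaped* if the spatial parts of its null normals satisfy $\mathbf x\cdot\mathbf k>0>\mathbf x\cdot\mathbf l$. That is, outgoing rays move away from the observer at $\mathbf x=0$, and ingoing rays move closer.

**Theorem IV.5.** *Let $\mathcal U$ be either*

(A) *a sufficiently small neighborhood of the leaves in a compact portion of a regular screen $H_0$, in any spacetime; or*

(B) *the set of all star-shaped leaves in the cosmology (4.2).*

*Every screen with leaves in $\mathcal U$ can be oriented so that, for all $r_1<r_2$,*
$$\max_{\sigma(r_2)}\mathcal A>\min_{\sigma(r_1)}\mathcal A. \tag{4.3}$$
*Consequently (1.1) holds, with $\Delta(r)=\Delta[\sigma(r)]$.*

*Proof.* We show that $\mathcal U$ is coherent, and that disjoint leaves $\sigma,\sigma'\in\mathcal U$ satisfy
$$\max_\sigma\mathcal A\le\min_{\sigma'}\mathcal A\quad\Longrightarrow\quad\sigma\prec\sigma'. \tag{4.4}$$
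Theorem III.9 then gives (4.3). By the definition of $\Delta$, this implies $A(r_2)e^{\Delta(r_2)}>A(r_1)e^{-\Delta(r_1)}$.

For (4.4) it suffices to verify the following property, under the hypothesis of (4.4):

(∗) Each $p\in\sigma'$ has a point $p^+\in J^+(p)\cap V^-(\sigma)$ with $\mathcal A(p^+)=\mathcal A(p)$. Each $p\in\sigma$ has a point $p^-\in J^-(p)\cap V^+(\sigma')$ with $\mathcal A(p^-)=\mathcal A(p)$.

To see this, suppose that $p\in\sigma'\cap K^+(\sigma)$. Then $p^+\in K^+(\sigma)\cap V^-(\sigma)$, which lies in $I^+(\sigma)$ by Lemma III.2(iii). Now (4.1) gives $\mathcal A(p^+)<\max_\sigma\mathcal A\le\mathcal A(p)$, a contradiction. The point $p^-$ excludes $p\in\sigma\cap K^-(\sigma')$ in the same way.

**Case A.** Suppose that no neighborhood works. Then there are disjoint pairs with $\sigma_j\to\sigma_0(u)$ and $\sigma_j'\to\sigma_0(u')$, each of which is head-on or violates (4.4).

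If $u\ne u'$, then by Lemma III.1 the inclusions (2.1) persist for large $j$. So $\sigma_j'$ misses $N(\sigma_j)$, and the pair is not head-on. The hypothesis of (4.4) requires $u<u'$, and then these inclusions give $\sigma_j\prec\sigma_j'$.

If $u=u'$, the pairs are not head-on for large $j$, by Remark III.6. To verify (∗), take any points $p_j\in\sigma_j'$, and pass to a subsequence converging to $p\in\sigma_0(u)$. Each $p_j$ lies on a generator of some $N(\sigma_0(u_j))$, with $u_j\to u$. Its affine parameter tends to zero by Lemma III.2(i).

By Lemma III.2(ii), these generators stay on their light-sheets up to a fixed small affine parameter $\lambda_0>0$. Their points at $\lambda_0$ converge to $\exp_p(\lambda_0k)\in V^-(\sigma_0(u))$. For large $j$ they therefore lie in $V^-(\sigma_j)$. Since the $p_j$ were arbitrary, the first half of (∗) holds for large $j$. The second half follows in the same way, using $-\lambda_0$. In both cases we have a contradiction.

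**Case B.** Null geodesics are straight lines in these coordinates. With $\mathbf k$ scaled to unit length, $\mathbf x\cdot\mathbf k$ increases toward the future. A ray that leaves one star-shaped leaf along $k$ therefore cannot reach another along $l$. So $\mathcal U$ is coherent.

Take $\xi=-\partial_T$, and scale both $\mathbf k$ and $\mathbf l$ to unit length. Then $\mathbf k-\mathbf l$ is normal to the spatial projection of the leaf and points into $V^-$. Since $\mathbf x\cdot(\mathbf k-\mathbf l)>0$, rays from the origin cross the projected leaf transversally, always from $V^+$ to $V^-$. Radial projection to the unit sphere is thus an injective local diffeomorphism, and hence a diffeomorphism. So the leaf is a sphere, the axis $\mathbf x=0$ lies in $V^+$, and all points with $|\mathbf x|>\max_\sigma|\mathbf x|$ lie in $V^-$.

The function $w$ is constant along outgoing radial light rays. Followed to the past from $p\in\sigma$, such a ray reaches the axis, which provides $p^-$. Followed to the future from $p\in\sigma'$, it approaches the radius $w(p)\ge\max_\sigma w>\max_\sigma|\mathbf x|$, which provides $p^+$. ∎

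**Remark IV.6.** The bound does not depend on the length of the screen or on how often its area decreases. Between any two leaves shared with $H_0$, the exact law $A(r_2)>A(r_1)$ holds. In general, the nondecreasing function $\sup_{s\le r}\min_{\sigma(s)}\mathcal A$ lies between the minimum and the maximum of $\mathcal A$ on $\sigma(r)$. So the area is always within a factor $e^{\Delta(r)}$ of a monotonic function. These two bounds play a role similar to the lower and upper nonequilibrium entropies of Lieb and Yngvason [18].

The area also cannot remain in a bounded range indefinitely, unless the screen degenerates. The dilations $(T,\mathbf x)\mapsto\lambda(T,\mathbf x)$ rescale (4.2) by a constant, so they preserve star-shaped leaves, $\Delta$ and the order. We say that a screen has *bounded geometry* if every pair $(\sigma(r),\sigma(r+1))$ is a dilate of a member of one compact set $\mathcal C$ of pairs of disjoint star-shaped leaves. This condition does not require any nesting or any sign of $\alpha$.

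**Theorem IV.7.** *Consider a smooth star-shaped screen of bounded geometry in (4.2), defined on an unbounded interval and oriented as in Theorem IV.5. There are constants $c,C>0$, depending only on $\mathcal C$, such that for all $r_1<r_2$,*
$$\ln\frac{A(r_2)}{A(r_1)}\ge c\,(r_2-r_1)-C .$$

*Proof.* Enlarge $\mathcal C$ so that it is symmetric under exchange of the two leaves. By compactness, $\Delta\le\Delta_0$ on the screen. Write $G=\ln[A(r_2)/A(r_1)]$. By (1.1), the values of $\ln A$ on $[r_1,r_2]$ lie in an interval of length $G+4\Delta_0$. This interval is covered by at most $G+4\Delta_0+1$ unit intervals.

The dilates of members of $\mathcal C$ whose first leaf has $0\le\ln A\le1$ form a compact set. Cover it by $n_0$ product neighborhoods $\mathcal V\times\mathcal V'$ of disjoint star-shaped pairs $(\sigma,\sigma')$, on each of which $\operatorname{ord}(\sigma',\sigma)$ is constant.

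Consider the parameters $r=r_1+2j$, with $j=0,1,\dots$ and $r+1\le r_2$. There are at least $(r_2-r_1-1)/2$ of them. We claim that at most $n_0$ of them have $\ln A(r)$ in any one unit interval.

After a dilation of the whole screen, we may take that interval to be $[0,1]$. If the claim fails, there are two parameters $r$ and $s\ge r+2$ whose pairs lie in the same $\mathcal V\times\mathcal V'$. Then $\sigma(r),\sigma(s)\in\mathcal V$ and $\sigma(r+1)\in\mathcal V'$, so
$$\operatorname{ord}(\sigma(r+1),\sigma(r))=\operatorname{ord}(\sigma(r+1),\sigma(s)).$$
This contradicts Lemma III.10. Hence $(r_2-r_1-1)/2\le n_0(G+4\Delta_0+1)$, which is the stated bound. ∎

## V. Necessity of the Error Term and of Coherence

Our first example shows that the error terms in Theorems IV.5 and IV.7 cannot be removed.

**Proposition V.1.** *In the cosmology (4.2) there is a smooth star-shaped screen of bounded geometry whose area is not monotonic. It can be chosen to agree with $H_0$ outside an arbitrarily small neighborhood of one leaf.*

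*Proof.* Fix a leaf $\sigma$ of $H_0$. For a small function $f$ on $\sigma$, take the outgoing null congruence orthogonal to the surface $\exp_p(-f(p)\,l)$. Since $W>0$, the implicit function theorem gives a unique nearby cut $\sigma[f]$ of this congruence with $\theta_k=0$. This cut is a star-shaped leaf.

To first order, $\sigma[f]$ is displaced from $\sigma$ by $-f\,l+\beta k$. By (3.2) and spherical symmetry, $W\beta=-\nabla^2f-Zf$. So the first-order displacement vanishes only where $f=\nabla^2f=0$.

Let $z=\cos\vartheta$ and $f_0=z^2+3z-\tfrac12$. This function has mean $-\tfrac16$, and $|f_0|<4$. On the unit sphere, $\nabla^2f_0=2-6z-6z^2$. This vanishes only at $z_0=(\sqrt{21}-3)/6$, where $f_0=2z_0-\tfrac16>0$. Therefore $f=\mu+\nu f_0$ has a nowhere vanishing displacement whenever $(\mu,\nu)$ lies in the convex cone
$$Q=\{\mu\ge0,\ \mu+4\nu\ge0\}\setminus\{0\}.$$

Choose a smooth curve $(\mu(r),\nu(r))$ with velocity in $Q$, equal to $(r,0)$ for large $|r|$, whose velocity is $(0,1)$ somewhere. By convexity, all its chords lie in $Q$. On a long compact interval, set
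$$\sigma(r)=\sigma\big[\delta\,(\mu(r)+\nu(r)f_0)\big].$$
In the rescaled normal coordinates $(p,a/\delta,b/\delta)$, this family converges in $C^1$ to an injective immersion as $\delta\to0$. So it is a smooth screen for small $\delta$.

Near both ends its leaves belong to $H_0$. The variation of $w$ on $\sigma[f]$ is proportional to $f$ to first order. If the interval is long enough, the values of $w$ on the deformed part therefore lie strictly between the values at the two ends. We can thus continue the screen along $H_0$ without intersections. Parametrizing the two ends by $\ln w$, up to constants, gives bounded geometry.

On the deformed part,
$$\frac{dA}{dr}=\delta\,|\theta_l|\,A[\sigma]\left(\mu'-\frac{\nu'}6\right)+O(\delta^2),$$
which takes both signs. ∎

The second example shows that coherence cannot be dropped from Theorem III.9.

**Proposition V.2.** *There are globally hyperbolic spacetimes obeying the strict NCC, arbitrarily close to a slab of the dust cosmology with one periodic direction, that contain:*

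(i) *an embedded hypersurface $S^2\times S^1$, foliated by leaves of equal area and satisfying assumption (b);*

(ii) *a smooth screen with parameters $r_1<r_2<r_3$ such that $\sigma(r_3)\prec\sigma(r_1)\prec\sigma(r_2)$ and $A(r_3)<A(r_1)<A(r_2)$.*

*Proof.* On $\tfrac12<T<4$, with $x$ of period $P\ge10$, take
$$g_\varepsilon=T^4\left[-dT^2+\big(dx-\varepsilon F(y)\,dT\big)^2+dy^2+dz^2\right].$$
Here $F$ is smooth and compactly supported, and equals $y^2/2$ for $|y|\le2$. The slices of constant $T$ are Cauchy surfaces. The strict NCC holds for small $\varepsilon$, independently of $P$.

*The leaves.* For $\tau\in[1,3]$ and $R=\tau/2$, consider the surfaces
$$T=\tau+\mathbf b\cdot\mathbf n,\qquad \mathbf x=\big(R-\mathbf b\cdot\mathbf n+\rho(\mathbf n)\big)\,\mathbf n,\qquad \mathbf n\in S^2,$$
where $\mathbf b\in\mathbb R^3$ and $\rho$ is orthogonal to the harmonics of degree one. Normalize $k(T)=-1$. The conformal factor then contributes $-4/T$ to $\theta_k$.

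For $\varepsilon=\rho=0$ the surface is a cut of a light-cone, so $\theta_k=2/|\mathbf x|-4/T$. In the bracketed metric the slices are flat, and the only nonzero components of their extrinsic curvature are $K_{xy}=K_{yx}=-\varepsilon F'/2$. To first order in $(\mathbf b,\rho,\varepsilon)$ we therefore find
$$\theta_k=\frac{3\,\mathbf b\cdot\mathbf n-(\nabla^2+2)\rho}{R^2}+\varepsilon R\,n_xn_y^2,$$
where $\nabla^2$ is the Laplacian of the unit sphere.

The linear operator acting on $(\mathbf b,\rho)$, with $\rho\in C^{2,1/2}$, is an isomorphism onto $C^{0,1/2}(S^2)$. The implicit function theorem and elliptic regularity give smooth surfaces $s_\tau$ with $\theta_k=0$, depending smoothly on $(\varepsilon,\tau)$. For small $\varepsilon$ they have $\theta_l<0$ and split small deformations of the slices, so they are leaves. The degree-one part of $n_xn_y^2$ is $n_x/5$, and hence
$$\mathbf b=-\frac{\varepsilon R^3}{15}\,\mathbf e_x+O(\varepsilon^2).$$

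(i) On $s_\tau$, the map $\big((T-\tau)/\varepsilon,\,y,\,z\big)$ converges in $C^1$ to the embedding $(-R^3n_x/15,\,Rn_y,\,Rn_z)$. So for small $\varepsilon\ne0$, projection along $x$ embeds $s_\tau$. Its $x$-translates are therefore disjoint and isometric, and they foliate an embedded $S^2\times S^1$. The function $\alpha=-k\cdot\partial_x$ is $C^1$ close to a nonzero multiple of $n_x$. Zero is thus a regular value of $\alpha$, which implies (b).

(ii) Choose a smooth injective curve $(\zeta(t),\tau(t))\in\mathbb R\times[1,3]$, with $0\le t\le2$, that passes through $(0,2)$, $(0,3)$ and $(0,1)$ at $t=0,1,2$. After rescaling $\zeta$, there is $\delta>0$ such that $|t-t'|\ge\tfrac12$ implies $|\tau(t)-\tau(t')|>\delta$ or $|\zeta(t)-\zeta(t')|>4$.

Fix $\varepsilon\neq0$ so small that every $s_\tau$ lies in $|T-\tau|<\delta/2$, $|\mathbf x|<2$. For $0\le r\le2P$, let $\sigma(r)$ be the translate of $s_{\tau(r/P)}$ by $(r,0,\zeta(r/P))$.

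Leaves with $|r-r'|\ge P/2$ are separated in $T$ or in $z$. Those with $4\le|r-r'|\le P/2$ are separated in $x$. On parameter intervals of length $4$, the family approaches the embedded families of part (i), uniformly in $C^1$, as $P\to\infty$. So it is a smooth screen for large $P$.

The leaves at $r=0,P,2P$ are $s_2$, $s_3$ and $s_1$. At $\varepsilon=0$ these spheres are joined by radial curves of coordinate speed $\tfrac12$. Hence $s_i\subset I^+(s_j)$ and $s_j\subset I^-(s_i)$ for $i<j$, and these relations persist for small $\varepsilon$. Thus $s_1\prec s_2\prec s_3$. Finally, $A[s_\tau]=\pi\tau^6+O(\varepsilon)$, so the three areas along the screen are close to $64\pi$, $729\pi$ and $\pi$. ∎

## References

[1] S. W. Hawking, Phys. Rev. Lett. **26**, 1344 (1971).

[2] R. Bousso and N. Engelhardt, "Proof of a new area law in general relativity," arXiv:1504.07660; see also arXiv:1504.07627.

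[3] S. A. Hayward, Phys. Rev. D **49**, 6467 (1994).

[4] A. Ashtekar and B. Krishnan, Phys. Rev. Lett. **89**, 261101 (2002).

[5] I. Booth, L. Brits, J. A. Gonzalez and C. Van Den Broeck, "Marginally trapped tubes and dynamical horizons," arXiv:gr-qc/0506119.

[6] F. Sanches and S. J. Weinberg, "Refinement of the Bousso-Engelhardt area law," arXiv:1604.04919.

[7] Y. Nomura and G. N. Remmen, "Area law unification and the holographic event horizon," arXiv:1805.09339.

[8] B. Grado-White and D. Marolf, "Marginally trapped surfaces and AdS/CFT," arXiv:1708.00957.

[9] R. Bousso and N. Engelhardt, "Generalized second law for cosmology," arXiv:1510.02099.

[10] M. Mars, C. Rossdeutscher, W. Simon and R. Steinbauer, "Marginally outer trapped tubes in de Sitter spacetime," arXiv:2407.10602.

[11] D. Pook-Kolb *et al.*, "Horizons in a binary black hole merger I," arXiv:2006.03939; D. Pook-Kolb, I. Booth and R. A. Hennigar, "Ultimate fate of apparent horizons during a binary black hole merger II," arXiv:2104.11344.

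[12] G. J. Galloway, "Maximum principles for null hypersurfaces and null splitting theorems," Ann. Henri Poincaré **1**, 543 (2000).

[13] A. Ashtekar and G. J. Galloway, "Some uniqueness results for dynamical horizons," arXiv:gr-qc/0503109.

[14] A. C. Wall, "The generalized second law implies a quantum singularity theorem," arXiv:1010.5513.

[15] R. Bousso and M. Moosa, "Dynamics and observer-dependence of holographic screens," arXiv:1611.04607.

[16] B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, 1983).

[17] L. Andersson, M. Mars and W. Simon, "Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes," arXiv:0704.2889.

[18] E. H. Lieb and J. Yngvason, "The entropy concept for non-equilibrium states," Proc. R. Soc. A **469**, 20130408 (2013).
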